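\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newtheorem*{C3}{Corollary 3}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bH}{\mathbf H}
\begin{document}
\title[Complete reducibility of closed subgroups]{Complete reducibility of arbitrary closed subgroups of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$. A $G$-completely reducible subgroup has no non-trivial normal unipotent subgroup. We find all pairs $(G,p)$ for which the converse holds for every closed subgroup, including the finite and the disconnected ones. For $p\geq5$ the converse fails precisely when a Levi subgroup of $G$ has a simple factor of Coxeter number $p-1$ which is not of type $G_2$, $F_4$ or $E_8$. The main tool is a version of Guralnick's semisimplicity theorem in which the dimension of a module is replaced by the size of its Jordan blocks.
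\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a connected reductive group over $k$. In Serre's terminology \cite{Ser05}, a closed subgroup $\Gamma$ is \emph{$G$-completely reducible}, or $G$-cr, when each parabolic subgroup containing $\Gamma$ has a Levi subgroup containing $\Gamma$. Write $O_p(\Gamma)$ for the largest normal unipotent subgroup of $\Gamma$. By the Borel--Tits theorem, a $G$-cr subgroup has $O_p(\Gamma)=1$. A basic question is to decide in which characteristics this is the only obstruction.

For connected subgroups much is known. Jantzen \cite{Jan97} treated $GL_n$, and Liebeck and Seitz \cite{LS96} showed that $p>7$ suffices in the exceptional groups. Stewart \cite{Ste13} turned their bounds into exact lists of primes for simple subgroups; see \cite{LST22} for corrections and \cite{LT18,LT23} for the later classifications by Litterick and Thomas.

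Once finite subgroups are allowed, less is known. Settling a conjecture of Serre, Guralnick \cite{Gur99} proved that $p\geq n+2$ suffices for $GL_n$. Serre's question about the other classical groups was answered by Guralnick, Herzig and Tiep \cite{GHT17}. For exceptional $G$ one can apply Guralnick's theorem to a faithful module of least dimension and use \cite[Th\'eor\`eme 5.4]{Ser05}. This requires $p\geq 11,29,29,59,251$ for $G_2,F_4,E_6,E_7,E_8$ respectively, and we know of no better result for arbitrary subgroups. Litterick \cite{Lit18} obtained much smaller bounds for finite simple subgroups not of Lie type in characteristic $p$.

Our main theorem answers the question for every simple $G$ and every $p$.

\begin{T1}
Let $G$ be a simple algebraic group over $k$, and let $N(G)$ be the set of primes in Table \ref{t1}. If $p\notin N(G)$, then a closed subgroup $\Gamma$ of $G$ is $G$-cr if and only if $O_p(\Gamma)=1$.

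Conversely, if $p\in N(G)$, then $G$ has a non-$G$-cr closed subgroup $\Gamma$ with $O_p(\Gamma)=1$. For $p\geq5$ one can take $\Gamma\cong SL_2(p)$ or $PSL_2(p)$.
\end{T1}

\begin{table}[ht]
\begin{tabular}{|l|l||l|l|}\hline
$G$ & $N(G)$ & $G$ & $N(G)$\\\hline\hline
$A_1$ & none & $G_2$ & $2,3$\\
$A_2$ & $2$ & $F_4$ & $2,3,5,7$\\
$A_\ell$, $\ell\geq3$ & $p\leq \ell+2$ & $E_6$ & $2,3,5,7,13$\\
$B_\ell,C_\ell$, $\ell\geq2$ & $p\leq 2\ell+1$ & $E_7$ & $2,3,5,7,11,13,19$\\
$D_\ell$, $\ell\geq4$ & $p\leq 2\ell-1$ & $E_8$ & $2,3,5,7,11,13,19$\\\hline
\end{tabular}
\medskip
\caption{The primes for which $O_p(\Gamma)=1$ does not imply that $\Gamma$ is $G$-cr}\label{t1}
\end{table}

The table obeys a single rule: \emph{a prime $p\geq5$ lies in $N(G)$ if and only if some Levi subgroup of $G$ has a simple factor of Coxeter number $p-1$ which is not of type $G_2$, $F_4$ or $E_8$.} The classical rows are essentially contained in \cite{Gur99,GHT17}. The groups $PSL_2(13)<E_6$ and $PSL_2(19)<E_7$ already occur in work of Burness and Testerman \cite{BT19}. The new content is that there are no further primes.

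The modules which control complete reducibility in $G$ have large dimension, but unipotent elements act on them with small Jordan blocks. We show that, in Guralnick's theorem, only the Jordan blocks matter.

\begin{T2}
Let $\Gamma$ be a closed subgroup of $GL(V)$ with $O_p(\Gamma)=1$. Suppose that every unipotent element of $\Gamma$ has all its Jordan blocks on $V$ of size at most $p-2$. Then $V$ is completely reducible.
\end{T2}

There is no hypothesis on $\dim V$. The bound is best possible for each $p\geq5$, since $PSL_2(p)$ has a non-semisimple module of dimension $p-1$.

\begin{C3}
Let $G$ be connected reductive, let $h$ be the largest Coxeter number of a simple factor, and let $\Gamma\leq G$ be closed with $O_p(\Gamma)=1$.
\begin{enumerate}
\item If $p>h+1$ then $\Gamma$ is $G$-cr.
\item If $G$ is simple and $p>2h+1$ then $H^1(\Gamma,\Lie(G))=0$.
\end{enumerate}
\end{C3}

Part (i) is a counterpart of a theorem of Stewart and Thomas on Lie subalgebras \cite{ST18}. For $SL_n$, part (ii) goes back to \cite{Gur99,GHTT12}. Our proofs depend on the classification of finite simple groups.

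\section{Notation}

Groups are smooth linear algebraic groups over $k$, subgroups are closed, and modules are rational. We write $\Gamma^+$ for the closed subgroup generated by the unipotent elements of $\Gamma$. The quotient $\Gamma/\Gamma^+$ has no non-trivial unipotent elements, so it is linearly reductive. For a finite-dimensional module $V$, let $d(\Gamma,V)$ be the largest size of a Jordan block of a unipotent element of $\Gamma$ on $V$.

Simple roots are numbered as in Bourbaki, and $h$ denotes the Coxeter number. As in \cite{Jan03}, $L(\lambda)$, $V(\lambda)$ and $H^0(\lambda)$ are the simple, Weyl and induced modules, and $M^{[r]}$ is a Frobenius twist. Weights of $SL_2$ are identified with integers. For any weight $\lambda$ put
\[n(\lambda)=\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle.\]
Thus $n(\alpha)=2$ for a simple root $\alpha$, and $n(\mu)\leq n(\lambda)$ for each weight $\mu$ of $H^0(\lambda)$.

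Let $P=QL$ be the standard maximal parabolic subgroup of a simple group $G$ corresponding to the simple root $\alpha$. Let $Q_j$ be the product of the root groups whose roots have $\alpha$-coefficient at least $j$. The \emph{levels} $V_j=Q_j/Q_{j+1}$ are $L$-modules \cite{ABS90}. The \emph{spread} $s(V_j)$ is the difference between the greatest and least heights of the roots in $V_j$. It equals $n(\lambda)$, computed in $L'$, for the highest weight $\lambda$ of $V_j$. A unipotent element of $L$ is conjugate to an element $u$ for which $u-1$ raises heights. Hence
\begin{equation}\label{spread}
d(L,V_j)\leq s(V_j)+1\leq h-1.
\end{equation}
We have $s(V_j)=h-2$ exactly when $Q=V_1$, that is, when $\alpha$ has coefficient $1$ in the highest root. Such an $\alpha$ exists if and only if $G$ is not of type $G_2$, $F_4$ or $E_8$.

\section{Outline}

For Theorem 2 we first reduce to a quasisimple group, as is done in \cite{Gur99}. The Hall--Higman theorem shows that unipotent elements centralise the $p'$-subgroups which they normalise. This leaves two kinds of finite group: those with Sylow subgroups of order $p$, and those of Lie type in characteristic $p$. For the first kind, a tensor product argument in the style of Feit \cite{Fei66} bounds the dimension, and Guralnick's theorem applies. For the second, a theorem of Suprunenko bounds the highest weights, and we use a filtration due to Bendel, Nakano and Pillen.

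Theorem 1 follows the cohomological approach of \cite{LS96,Ste13}. By (\ref{spread}) and Theorem 2, the first cohomology of every level vanishes when $p>h+1$. After some easy cases, six pairs $(G,p)$ remain, and these reduce to subgroups $PSL_2(q)$. In one case, $(E_8,17)$, the cohomology does not vanish. We show that a non-zero class cannot come from a subgroup, because it would force an element of order $p$ to have order at least $p^2$. Finally we construct the examples for $p\in N(G)$.

\section{Preliminaries}

\begin{theorem}[{\cite[Theorem A]{Gur99}}]\label{gur}
If $\Gamma\leq GL(V)$ is finite, $O_p(\Gamma)=1$ and $\dim V\leq p-2$, then $V$ is completely reducible.
\end{theorem}

\begin{lemma}\label{gcr}
Let $G$ be connected reductive and let $\Gamma\leq G$.
\begin{enumerate}
\item $\Gamma$ is $G$-cr if and only if $\Gamma^+$ is. In particular, linearly reductive subgroups are $G$-cr.
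\item $\Gamma$ is $G$-cr if and only if its image in each simple factor of the adjoint group is completely reducible there. If $\Gamma$ lies in a Levi subgroup $L$, then it is $G$-cr if and only if it is $L$-cr.
\item If $A$ is $G$-cr, then $C=C_G(A)^\circ$ is reductive. If moreover $A'\leq C$ is $C$-cr, then $AA'$ is $G$-cr.
\item To check that $\Gamma$ is $G$-cr it is enough to consider maximal parabolic subgroups.
\item If $\Gamma\leq Q_jL$, then $\Gamma$ determines a class in $H^1(\Gamma,V_j)$. If this class is zero, then $\Gamma$ is $Q_j$-conjugate into $Q_{j+1}L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i)--(iii) see \cite[2.7, 2.10, 2.12, 3.7, 3.9]{BMR08} and \cite[3.12]{BMR05}. Part (iv) is \cite[Th\'eor\`eme 2.2]{Ser05}. In (v) the cocycle is the $V_j$-coordinate of an element of $\Gamma$.
\end{proof}

\begin{defn}
A group $\Gamma$ has \emph{property} (C) if every unipotent element of $\Gamma$ centralises each finite $p'$-subgroup of $\Gamma$ that it normalises.
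\end{defn}

\begin{lemma}\label{hh}
If $\Gamma\leq GL(V)$ and $d(\Gamma,V)\leq p-2$, then $\Gamma$ has property {\rm(C)}.
\end{lemma}
\begin{proof}
Suppose that a unipotent element $u$ acts non-trivially on a $p'$-subgroup $R$. Then $u$ has order $p$, and $R\langle u\rangle$ is $p$-soluble with no non-trivial normal $p$-subgroup. By \cite[Theorem B]{HH56}, $u$ has a Jordan block of size at least $p-1$.
\end{proof}

\begin{prop}\label{structure}
Let $p\geq5$, and let $\Gamma$ have property {\rm(C)} and $O_p(\Gamma)=1$. Then $\Gamma^+$ is a central product of subgroups, each of which is either a connected simple algebraic group, or a finite quasisimple group of order divisible by $p$ with centre of order prime to $p$.
\end{prop}

We call these subgroups the \emph{factors} of $\Gamma^+$. Note that every quotient of such a central product again has trivial $O_p$.

\begin{proof}
Suppose first that $\Gamma$ is finite. Let $E$ be the product of the components of order divisible by $p$. The other components, and the Fitting subgroup, lie in $O_{p'}(\Gamma)$. Let $u$ be a $p$-element. We use the Frattini argument in the following form: if $u$ normalises $M$, and $Y\leq M$ is $M$-conjugate to $Y^u$, then the coset $Mu$ contains a $p$-element normalising $Y$.

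Some $p$-element of $Eu$ normalises a Sylow $2$-subgroup of $E$, and so centralises it. Therefore $u$ normalises each component $S$ of $E$. We claim that $u$ induces an inner automorphism of $S$. As $p\geq5$, we may assume that $S/Z(S)$ is of Lie type, in characteristic $r$ say.

If $r\neq p$, take a $p$-element $y\in Su$ normalising a Sylow $r$-subgroup of $S$. Then $y$ centralises this subgroup, so it centralises $S$ by \cite[3.1.4]{GLS98}. If $r=p$, take a $p$-element $y\in Su$ normalising a Borel subgroup of $S$ and a Cartan subgroup $T$ inside it. Then $y$ acts as the product of a diagonal automorphism centralising $T$ and a field automorphism of $p$-power order \cite[2.5.12]{GLS98}. As $y$ centralises $T$, the field automorphism is trivial. The group of outer diagonal automorphisms has order prime to $p$, so the claim follows.

Thus $u=xc$, where $x\in E$ is a $p$-element and $c$ centralises $E$. The $p$-element $c$ also centralises $O_{p'}(\Gamma)$, hence the generalised Fitting subgroup. So $c$ lies in the Fitting subgroup, and $c=1$. Hence $\Gamma^+=E$.

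In general $\Gamma^\circ$ is reductive. Let $D$ be its derived group, let $T$ be a maximal torus, and put $C=C_\Gamma(\Gamma^\circ)$. If $u$ is unipotent, then $\Gamma^\circ u$ contains a unipotent element normalising $T$. By (C) this element centralises the torsion of $T$, hence $T$ itself, so it induces an inner automorphism of $\Gamma^\circ$. Therefore $u\in DC$. Taking unipotent parts gives $\Gamma^+=DC^+$. Now $C^\circ$ is a central torus of $C$, so $C=C^\circ C_0$ for some finite subgroup $C_0$. All unipotent elements of $C$ lie in $C_0$. So $C^+$ is a finite normal subgroup of $\Gamma$, and the finite case applies to it.
\end{proof}

\begin{lemma}\label{types}
Let $p\geq5$ and let $S$ be a finite quasisimple group with property {\rm(C)} and centre of order prime to $p$. Then $S$ is of Lie type in characteristic $p$, or its Sylow $p$-subgroups are cyclic.
\end{lemma}
\begin{proof}
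We may assume that $S$ is simple with non-cyclic Sylow $p$-subgroups. If $S$ is alternating, then it contains $2^{p-1}{:}p\leq \mathrm{Alt}_{2p}$, contrary to (C).

Let $S=X^F/Z(X^F)$ be of Lie type in characteristic $r\neq p$, with $X$ simply connected. It is enough to find an element $x\in S$ of order $p$ commuting with an element $v$ of order $r$. Indeed, $x$ then acts non-trivially on $O_r(C_S(v))$ by \cite[3.1.4]{GLS98}. If $p$ divides $|Z(X^F)|$, then $X^F$ is $SL_m(q)$ or $SU_m(q)$ with $m\geq5$ and $p\mid q^2-1$, and we use a subgroup $SL_2(q)\times SL_2(q)$. Otherwise take a subgroup $C_p\times C_p$ of $X^F$. Centralisers of semisimple elements of $X$ are connected, so this subgroup lies in a maximal torus. Any given root is trivial on one of its non-identity elements $x$. Then $C_X(x)$ is not a torus, so $C_X(x)^F$ has order divisible by $r$.

For the sporadic groups and the Tits group, the following subgroups \cite{Atlas} violate (C) for every $p\geq5$ whose square divides $|S|$.
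\begin{center}\small
\begin{tabular}{ll|ll|ll}
$J_2$ & $2^{1+4}.\mathrm{Alt}_5$ & $Co_2,Fi_{22}$ & $2^{10}.M_{22}$ & $O'N$ & $4^3.L_3(2)$\\
$HS$ & $2^4.\mathrm{Sym}_6$ & $Co_1,Fi_{24}',J_4$ & $2^{11}.M_{24}$ & $Ly$ & $3^5.M_{11}$\\
$McL$ & $2^4.\mathrm{Alt}_7$ & $Fi_{23}$ & $2^{11}.M_{23}$ & $Th$ & $2^5.L_5(2)$\\
$Co_3$ & $2^4.\mathrm{Alt}_8$ & $He$ & $2^6.3.\mathrm{Sym}_6$, $2^{1+6}.L_3(2)$ & $B$ & $2^{1+22}.Co_2$\\
$Suz$ & $2^{4+6}.3.\mathrm{Alt}_6$ & $HN$ & $2^{1+8}.(\mathrm{Alt}_5\times\mathrm{Alt}_5)$ & $M$ & $2^{1+24}.Co_1$\\
$Ru$ & $2^{1+4+6}.\mathrm{Sym}_5$ & ${}^2F_4(2)'$ & $2.[2^8].5.4$ & &
\end{tabular}
\end{center}
This covers all cases.
\end{proof}

We turn to groups of Lie type in characteristic $p\geq5$. Such a quasisimple group is a quotient of a group $\bH^F$ of the following kind. The group $\bH=H^f$ is a product of copies of a simply connected simple group $H$. The Frobenius map $F$ acts on weights as $p\sigma$, where $\sigma$ is a diagram automorphism which is transitive on the $f$ copies. The simple $\bH^F$-modules are the restrictions of the $L(\lambda)$, with $\lambda$ a $p$-restricted weight of $\bH$.

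\begin{lemma}\label{height}
If $\lambda$ is restricted and $d(\bH^F,L(\lambda))\leq p-2$, then $n(\lambda)\leq p-3$ and $L(\lambda)=H^0(\lambda)$.
\end{lemma}
\begin{proof}
Assume $\lambda\neq0$ and write $\lambda=(\lambda_1,\dots,\lambda_f)$. A regular unipotent element $u\in\bH^F$ has order $p$, so $p\geq h$ by \cite{Tes95}. Suprunenko's theorem \cite[Theorem 1.1]{Sup96}, applied to the regular class, says that the largest Jordan block of $u$ on $L(\lambda_i)$ has size $\min(p,n(\lambda_i)+1)$. The tensor product of blocks of sizes $a,b\leq p$ has largest block of size $\min(p,a+b-1)$. So the largest block on $L(\lambda)$ has size $\min(p,n(\lambda)+1)$, and $n(\lambda)\leq p-3$.

If $\lambda_i\neq0$, there is a chain of $h-1$ positive coroots, ending at the highest coroot $\alpha_0^\vee$, all pairing positively with $\lambda_i$. Hence $\langle\lambda_i+\rho,\alpha_0^\vee\rangle\leq n(\lambda_i)+1\leq p$. Now apply \cite[II.5.6]{Jan03}.
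\end{proof}

The filtration in the next proof is that of Bendel, Nakano and Pillen \cite{BNP11}.

\begin{prop}\label{weight}
Let $M$ be a finite-dimensional $\bH$-module with a good filtration, and suppose $H^1(\bH^F,M)\neq0$. Then $M$ has a weight $\mu=p\sigma\nu-\nu-\alpha$, with $\nu\neq0$ dominant and $\alpha$ a simple root. Moreover:
\begin{enumerate}
\item $n(\mu)\geq2p-4$, unless $H=SL_2$;
\item $\langle\mu,\beta^\vee\rangle\geq p-4$ for some root $\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\bH/\bH^F$ is affine, $H^1(\bH^F,M)=H^1(\bH,M\otimes k[\bH/\bH^F])$. The Lang map identifies $\bH/\bH^F$ with $\bH$, acted on by $x\mapsto gxF(g)^{-1}$. So by \cite[II.4.20]{Jan03}, $k[\bH/\bH^F]$ has a filtration with sections $H^0(\nu)\otimes(V(\sigma\nu)^{[1]})^*$, for $\nu$ dominant. The module $M\otimes H^0(\nu)$ has a good filtration. By comparing characters, its sections are of the form $H^0(\xi)$ with $\xi-\nu$ a weight of $M$. Thus for some such $\nu$ and $\xi$, with $\eta=\sigma\nu$,
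\[0\neq\Ext^1_{\bH}(V(\eta)^{[1]},H^0(\xi))=\Ext^1_B(V(\eta)^{[1]},\xi).\]
Here $B=TU$ is the negative Borel subgroup. We use the five-term exact sequence for the Frobenius kernel $B_1$ of $B$.

The term involving $H^0(B_1,\xi)$ is zero if $\xi$ is not divisible by $p$. Otherwise it is $\Ext^1_{\bH}(V(\eta),H^0(\xi/p))$, which is also zero. As $p\geq5$, the module $H^1(U_1,k)$ is the direct sum of the simple roots. So $H^1(B_1,\xi)$ is the direct sum of those characters $\xi+\alpha$, with $\alpha$ simple, which are divisible by $p$. Since $\Hom_B(V(\eta),\omega)=0$ for $\omega\neq\eta$, we obtain $\xi=p\eta-\alpha$. As $\xi$ is dominant, $\nu\neq0$. Put $\mu=\xi-\nu$.

For (i), we have $n(\mu)=(p-1)n(\nu)-2$, and $n(\nu)\geq2$ unless $H=SL_2$. For (ii), choose $\beta$ so that $m=\langle\sigma\nu,\beta^\vee\rangle\geq1$ is maximal. Then $\langle\mu,\beta^\vee\rangle\geq pm-m-3\geq p-4$.
\end{proof}

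\begin{lemma}[{\cite[\S4]{AJL83}}]\label{ajl}
Let $p\geq5$ and $q=p^f$. Let $0\leq a,b<q$ have $p$-adic digits $a_j,b_j$, indexed by $j\in\mathbb Z/f$.
\begin{enumerate}
\item If $f=1$, then $H^1(SL_2(p),L(a))\neq0$ if and only if $a=p-3$.
\item If $f\geq2$, then $\Ext^1_{SL_2(q)}(L(a),L(b))\neq0$ if and only if there is an $i$ with $a_i+b_i=p-2$, $|a_{i+1}-b_{i+1}|=1$ and $a_j=b_j$ for $j\neq i,i+1$. If there is exactly one such $i$, the group is one-dimensional.
\end{enumerate}
In particular, for $f\geq2$ the simple modules with non-zero $H^1$ are the twists of $L(p-2)\otimes L(1)^{[1]}$.
\end{lemma}

\section{Proof of Theorem 2}

If $p\leq3$ then $\Gamma^+=1$ and there is nothing to prove, so let $p\geq5$. As $\Gamma/\Gamma^+$ is linearly reductive, we may assume $\Gamma=\Gamma^+$. By Lemma \ref{hh} and Proposition \ref{structure}, $\Gamma$ is the central product of its factors. Commuting semisimple subalgebras of $\End(V)$ generate a semisimple algebra, so it is enough to treat one factor $S$. If $S$ is connected, then its finite subgroups of Lie type have dense union, and one of them has the same linear span as $S$ in $\End(V)$. So we may take $S$ to be finite and quasisimple.

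If $V$ is not completely reducible, it has a subquotient $E$ which is a non-split extension of two simple modules $M_1$ and $M_2$. We have $d(S,E)\leq p-2$. By Lemma \ref{types} there are two cases.

\underline{The Sylow $p$-subgroups of $S$ are cyclic.}

A Sylow subgroup $U=\langle u\rangle$ has order $p$. Put $N=N_S(U)$ and write $C_S(U)=U\times R$. Then $N/UR$ is cyclic. We use two standard facts \cite[\S\S6, 10]{Alp86}.

First, an indecomposable $N$-module $M$ is uniserial. Its submodules are the $(u-1)^iM$, and its composition factors all have the same dimension. Second, by the Green correspondence, an indecomposable $S$-module on which $u$ has no block of size $p$ stays indecomposable on restriction to $N$.

Thus $E$ is uniserial for $N$, of some length $d\leq p-2$. One of $M_1,M_2$, say $M$, has length $a\leq d/2$, and $u$ acts on $M$ with blocks of size $a$. We claim that the $N$-composition factors of $E$ are one-dimensional.

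If $a=1$ then $u$ acts trivially on $M$. So $M=k$, and the claim holds.

Let $a\geq2$. The blocks of $u$ on $\End(M)$ have size at most $2a-1<p$. By the second fact and the Krull--Schmidt theorem, each indecomposable $N$-summand of $\End(M)$ is isomorphic to the restriction of an $S$-module. Now $\End_R(M)$ is an $N$-summand of $\End(M)$. As a $U\times R$-module, $M$ is the tensor product of a Jordan block of size $a$ with an $R$-module, so $u$ acts non-trivially on $\End_R(M)$. Hence $S$ has a non-trivial module on which $R$ acts trivially, and therefore $R\leq Z(S)$. Then $N/U$ is a cyclic extension of a central subgroup, so it is abelian. The claim follows.

So $\dim E=d\leq p-2$, which contradicts Theorem \ref{gur}.

\underline{$S$ is of Lie type in characteristic $p$, with non-cyclic Sylow $p$-subgroups.}

By Lemma \ref{height}, $M_1^*\otimes M_2$ is a tensor product of induced $\bH$-modules, so it has a good filtration. Its weights $\mu$ satisfy $n(\mu)\leq2p-6$. Proposition \ref{weight}(i) gives $H=SL_2$. So $S$ is a quotient of $SL_2(q)$ with $q=p^f$ and $f\geq2$.

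Write $M_1=L(a)$ and $M_2=L(b)$, and take $i$ as in Lemma \ref{ajl}(ii). A second such index could occur only for $f=2$, and the digits of $a$ and $b$ would then have sum $2p-4$. As the sum is at most $2p-6$, the index is unique. So $\Ext^1(M_1,M_2)$ is one-dimensional. After twisting and dualising we may assume that $i=0$, $b_1=a_1+1$, and $L(b)$ is the head of $E$.

The Weyl module $V(b_0+pb_1)$ is an extension with quotient $L(b_0+pb_1)$ and submodule $L(a_0+pa_1)$. Hence
\[E'=V(b_0+pb_1)\otimes\bigotimes_{j\geq2}L(b_j)^{[j]}\]
is an extension of the same shape as $E$. For $m\geq p-1$, a non-trivial unipotent element has a block of size $p$ on $\Sym^m L(1)$, and so on its dual $V(m)$. It therefore has one on $E'$. It has none on $M_1\oplus M_2$, so $E'$ does not split for $SL_2(q)$. Thus $E\cong E'$, which contradicts $d(S,E)\leq p-2$.

This proves Theorem 2. \qed

\begin{corollary}\label{h1}
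Let $O_p(\Gamma)=1$, and let $V$ be a module on which no non-identity element of $\Gamma$ acts trivially. If $d(\Gamma,V)\leq p-3$, then $H^1(\Gamma,V)=0$.
\end{corollary}
\begin{proof}
An extension $E$ of $k$ by $V$ has $d(\Gamma,E)\leq p-2$, and the image of $\Gamma$ in $GL(E)$ has trivial $O_p$. So $E$ splits by Theorem 2.
\end{proof}

\section{Proof of Theorem 1}

We need property (C) for the group $G$ itself in certain characteristics.

\begin{lemma}\label{GC}
Let $G$ be simple of rank $\ell$, and let $p\geq5$ with $p>\ell+1$. Suppose that $p$ does not divide the dimension of any simple subsystem subgroup of $G$, including $G$. Then $G$ has property {\rm(C)}.
\end{lemma}
\begin{proof}
Suppose not. Let $Y$ be a connected reductive subgroup of maximal rank which is of least dimension subject to failing (C). Let the unipotent element $u\in Y$ act non-trivially on a $p'$-subgroup $R\leq Y$, with $R$ minimal. By coprime action and \cite[5.3.7]{Gor80}, $R$ is a special group of prime power order and $R=[R,u]$. Moreover $u$ centralises the Frattini subgroup $\Phi(R)$, and acts irreducibly and non-trivially on $R/\Phi(R)$.

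Let $x\in\Phi(R)$. The unipotent element $u$ lies in $C_Y(x)^\circ$, and hence so does $R=[R,u]$. By minimality, $x$ is central in $Y$.

Let $Y_1$ be a simple factor of $Y$. Then $R$ acts on $\Lie(Y_1)$ through the abelian group $R/\Phi(R)$, and $u$ fixes no non-trivial character of this group. So $\dim\Lie(Y_1)^R\equiv\dim Y_1\not\equiv0\pmod p$. As $R$ is linearly reductive, $M=C_Y(R)^\circ$ is reductive and contains a non-trivial torus $T_1\leq Y_1$.

The outer automorphism group of $M$ embeds in $GL_\ell(\mathbb Z)$, which has no element of order $p$. So $u=mc$ with $m\in M$ and $c\in C_Y(M)$. The unipotent part of $c$ acts on $R$ as $u$ does. Both it and $R$ lie in the proper Levi subgroup $C_Y(T_1)$, contrary to minimality.
\end{proof}

A simple group of rank $r$ and Coxeter number $h'$ has dimension $r(h'+1)$, and $r<h'$. So the lemma applies whenever $p>h+1$. Among simple subsystem subgroups of exceptional groups, the dimensions with a prime factor at least $11$ are those of $D_6$ (the prime $11$), of $F_4$, $E_6$ and $D_7$ (the prime $13$), of $E_7$ (the prime $19$) and of $E_8$ (the prime $31$). So the lemma also applies to the pairs
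\begin{equation}\label{six}
(G,p)=(F_4,11),\ (E_6,11),\ (E_7,17),\ (E_8,17),\ (E_8,23),\ (E_8,29).
\end{equation}

\subsection*{$p\notin N(G)$ and $O_p(\Gamma)=1$ imply that $\Gamma$ is $G$-cr}

By Lemma \ref{gcr} we may assume that $G$ is adjoint and that $\Gamma=\Gamma^+$. We must show that if $\Gamma$ lies in a maximal parabolic subgroup $P=QL$, then it is $Q$-conjugate into $L$. This holds if $H^1(\Gamma,V_j)=0$ for all $j$. Note that $\Gamma\cap Q=1$ and that $L$ is faithful on $V_1$.

\underline{Large primes.}

Suppose that $p>h+1$, or that $p=h+1$ and $G$ is of type $G_2$, $F_4$ or $E_8$. By (\ref{spread}) and the remark after it, $d(\Gamma,\bigoplus_jV_j)\leq p-3$. Corollary \ref{h1} finishes the proof.

\underline{Rank at most two.}

If $G=A_1$, then $\Gamma\leq P$ is unipotent, hence trivial. Let $(G,p)=(A_2,3)$ or $(G_2,5)$. Then $\Gamma$ maps injectively to $L'=SL_2$. By Dickson's theorem, if $\Gamma\neq1$ its image is $SL_2$, or $SL_2(p^a)$, or $SL_2(5)$ with $p=3$. So $\Gamma$ has a central involution acting as $-1$ on the levels of even dimension, and these have no cohomology. The only other levels are trivial modules. They occur only for $G_2$, where $\Gamma$ is perfect.

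What remains is the list (\ref{six}). We take these pairs in the order given.

\underline{Reduction to simple groups of Lie type.}

By Lemma \ref{GC} and Proposition \ref{structure}, $\Gamma$ is the central product of its factors $S_1,\dots,S_r$. Let $A\neq1$ be a $G$-cr subgroup, and let $A'$ be a product of factors which centralises $A$. We claim that $AA'$ is $G$-cr.

Put $C=C_G(A)^\circ$, a proper reductive subgroup. As $p$ is very good, a Springer isomorphism joins each unipotent element of $C_G(A)$ to the identity inside $C_G(A)$. Hence $A'\leq C$. By the list of simple subgroups in \cite{LS96}, each simple factor of $C$ has Coxeter number less than $p-1$, except possibly for $F_4<E_6$ with $p=11$ and $E_7<E_8$ with $p=17$. So Theorem 1 is already known for each of them. The images of $A'$ in these factors have trivial $O_p$, so $A'$ is $C$-cr. The claim follows from Lemma \ref{gcr}(iii).

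If $Z(S_i)\neq1$ for some $i$, take $A=Z(S_i)$ and $A'=\Gamma$. If $S_1$ is $G$-cr, take $A=S_1$ and $A'=S_2\cdots S_r$. So we may assume that $\Gamma=S$ is a single factor with trivial centre.

If $S$ is connected, it is $G$-cr by \cite[Theorem 1]{LS96}, as $p>7$. Suppose $S$ is finite and not of Lie type in characteristic $p$. By \cite[Theorem 4]{Lit18}, such a simple subgroup is $G$-cr when $p>7$ for $F_4$ and $E_6$, and when $p>13$ for $E_7$ and $E_8$. So we may assume that $S$ is a simple quotient of some $\bH^F$.

\underline{$H$ has rank at least two.}

The levels have dimension at most $20$ when $p=11$, and at most $64$ in the other cases. Consider a restricted simple $H$-module $L(\lambda)$ within these bounds. The tables in \cite{Lub01} show that $L(\lambda)=H^0(\lambda)$. They also show that $\langle\lambda,\beta^\vee\rangle\leq4$ for all roots $\beta$ when $p=11$, and $\langle\lambda,\beta^\vee\rangle\leq9$ when $p\geq17$. Both bounds are less than $p-4$. By Proposition \ref{weight}(ii), every composition factor of every level has zero $H^1$.

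\underline{$S=PSL_2(q)$: setting up.}

We now take $G$ to be simply connected. The projection of $S$ to the Levi subgroup lifts to a homomorphism $\varphi:SL_2(q)\to L'$ with $\varphi(-1)\in Z(G)$. In particular $\varphi(-1)$ acts trivially on each level. Put $K=SL_2(p)$, and let
\[x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad g=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad B=\langle x,g\rangle,\qquad u=\varphi(x),\]
where $t$ generates $\mathbb F_p^\times$. Since $B$ is the normaliser of a Sylow subgroup of order $p$, we have $H^1(K,-)=H^1(B,-)$.

Suppose that $V$ is a level with $H^1(S,V)\neq0$. By Lemma \ref{ajl}, $V$ has a composition factor $W$ which is $L(p-3)$ if $q=p$, and a twist of $L(p-2)\otimes L(1)^{[1]}$ if $q>p$. In the second case $\dim W=2p-2$ and $W\downarrow K=L(p-1)\oplus L(p-3)$. In both cases $L(p-3)$ is a $K$-composition factor of $V$. So $u$ has a block of size at least $p-2$ on $V$, and $s(V)\geq p-3$.

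The levels not listed below have spread at most $6$ in $F_4$, at most $7$ in $E_6$, and at most $12$ in $E_7$ and $E_8$. So $V$ is in the following table.
\begin{center}
\begin{tabular}{c|cc|cc|ccccc}
$G$ & \multicolumn{2}{c|}{$E_6$} & \multicolumn{2}{c|}{$E_7$} & \multicolumn{4}{c|}{$E_8$} & $F_4$\\\hline
$L'$ & $A_5$ & $D_5$ & $D_6$ & $E_6$ & $A_7$ & $E_6A_1$ & $D_7$ & \multicolumn{1}{c|}{$E_7$} & $C_3$\\
$\dim V$ & $20$ & $16$ & $32$ & $27$ & $56$ & $54,\ 27$ & $64$ & \multicolumn{1}{c|}{$56$} & $14$\\
$s(V)$ & $9$ & $10$ & $15$ & $16$ & $15$ & $17,\ 16$ & $21$ & \multicolumn{1}{c|}{$27$} & $9$
\end{tabular}
\end{center}
For $A_7$ and $E_6A_1$ we must have $p=17$.

\underline{$L'$ is classical.}

Unipotent elements have blocks of size at most $p-2$ on the natural module for $L'$. By Theorem 2, this module is completely reducible for $K$ and for $SL_2(q)$. Restricted simple $SL_2$-modules stay simple and pairwise non-isomorphic for $K$. So the action of $K$ extends to $SL_2$ with restricted summands, preserving any invariant form. Thus $\varphi|_K$ extends to a homomorphism $\psi:SL_2\to L'$.

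Let $m$ be the highest weight of $\psi$ on $V$. Then $m\geq p-3$. The Jordan types of $u$ on the natural module which allow this are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$L'$ & $C_3$ & $A_5$ & $D_5$ & $D_6$ & $A_7$ & $D_7$ & $D_7$ & $D_7$\\\hline
type & $6$ & $6$ & $9,1$ & $11,1$ & $8$ & $13,1$ & $11,3$ & $11,1^3$\\
$m$ & $9$ & $9$ & $10$ & $15$ & $15$ & $21$ & $16$ & $15$
\end{tabular}
\end{center}
Since $\psi(-1)$ is trivial on $V$, the number $m$ is even. For $D_5$ we have $p=11$ and $V\downarrow K=L(10)\oplus L(4)$, which has no factor $L(8)$. This leaves only $D_7$, with $p=17$ and $u$ of type $(11,3)$. We treat that case last.

\underline{$L'$ is $E_6$ or $E_6A_1$, with $p=17$.}

We first recall some facts about an element $u$ of order $p$ in $Y=E_6$ or $E_7$. By \cite{Sei00} there is a good homomorphism $\psi:SL_2\to Y$ with $\psi(x)=u$, and $C_Y(u)$ is the semidirect product of its unipotent radical with $C_Y(\psi)$. The semisimple element $\varphi(g)$ lies in $\psi(g)C_Y(u)$. So after conjugating by $C_Y(u)$ we have
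\begin{equation}\label{c}
\varphi(g)=\psi(g)c,\qquad c\in C_Y(\psi).
\end{equation}
If $c=1$, then $\varphi$ and $\psi$ agree on $B$, and so they give the same groups $H^1(K,V)$. We take Jordan blocks from \cite{Law95} and the groups $C_Y(\psi)$ from \cite{LS12}.

If $L'=E_6A_1$, then $\varphi(-1)=1$, so $\varphi$ projects trivially to the factor $SL_2$. Thus in all cases we may assume $\dim V=27$. As $27<2p-2$, we have $q=p$. Since $u$ has a block of size at least $15$, it is regular in $E_6$. Then $C_Y(\psi)$ has order $3$, while $g$ has order $16$. So $c=1$. Under $\psi$ we have $V=L(16)\oplus L(8)\oplus L(0)$. Hence $H^1(K,V)=0$, a contradiction.

\underline{$L'$ is $E_7$.}

Here $G=E_8$, so $\varphi(-1)=1$, and $V$ is symplectic of dimension $56$. The simple $PSL_2(q)$-modules are all orthogonal. So a simple submodule $M$ of $V$ is totally isotropic, $V/M^\perp\cong M$, and $M^\perp/M$ is symplectic. By induction, every composition factor of $V$ has even multiplicity. As $2(2p-2)>56$, we have $q=p$. The classes of order $p$ with a block of size at least $p-2$ on $V$ are these.
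\begin{center}
\begin{tabular}{c|l}
$p$ & class of $u$ and Jordan blocks on $V$\\\hline
$29$ & $E_7$: $28,18,10$\\
$23$ & $E_7$: $23^2,10$;\quad $E_7(a_1)$: $22,16,12,6$\\
$17$ & $E_7(a_1)$: $17^2,16,6$;\quad $E_7(a_2)$: $17^2,10,8,4$;\quad $E_7(a_3)$: $16,12,10^2,6,2$;\\
& $D_6$: $16,11^2,10,6,1^2$;\quad $E_6$: $17^2,9^2,1^4$
\end{tabular}
\end{center}

Let $p=17$ or $29$, and suppose $u$ is not in the class $E_6$. Then some even block size $d$ occurs exactly once. The corresponding $B$-summand of $V$ is $L(d-1)\otimes\chi$ for a character $\chi$. It is self-dual, so $\chi^2=1$. As $(p-1)/2$ is even, the element $-1=g^{(p-1)/2}$ acts on this summand as $(-1)^{d-1}=-1$. This contradicts $\varphi(-1)=1$.

Let $p=23$. For both classes $C_Y(\psi)=\{\pm1\}$, so $\varphi(g)=\pm\psi(g)$ by (\ref{c}). Under $\psi$, the module $V$ has the character of $V(27)\oplus V(17)\oplus V(9)$ or of $V(21)\oplus V(15)\oplus V(11)\oplus V(5)$. In each case exactly five weights, counted with multiplicity, are congruent to $1$ modulo $22$. So $\varphi(g)$ has an eigenvalue of multiplicity $5$. This is impossible, since all composition factors have even multiplicity.

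Finally let $p=17$, with $u$ in the class $E_6$. Then $C_Y(\psi)=SL_2$, and as a module for $\psi(SL_2)\times C_Y(\psi)$,
\[V=\big((L(16)\oplus L(8))\boxtimes L(1)\big)\oplus\big(L(0)\boxtimes L(3)\big).\]
Let $c$ have eigenvalues $s^{\pm1}$ on $L(1)$; the order of $s$ is a power of $2$. Then $V\downarrow B$ has exactly two projective indecomposable summands. It has four one-dimensional summands, on which $g$ acts as $s^{\pm1}$ and $s^{\pm3}$. By the Green correspondence, each non-projective indecomposable $K$-summand of $V$ restricts to $B$ as one non-projective indecomposable module plus a projective one. So at least two of the one-dimensional summands are restrictions of $K$-modules, and are therefore trivial. Thus $s^3=1$, whence $s=1$ and $c=1$. It follows that $H^1(K,V)=0$, a contradiction.

\underline{$L'=D_7$, $p=17$, and $u$ has type $(11,3)$.}

Here $V=V_1$, and $V_2=Z(Q)$ has dimension $14$ with $H^1(S,V_2)=0$. By Lemma \ref{gcr}(v), it is enough to show that the class in $H^1(S,V_1)$ determined by $S$ is zero. Suppose that it is not.

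The natural module for $L'$ is completely reducible for $SL_2(q)$, and it restricts to $K$ as $L(10)\oplus L(2)$. So it is $L(10)^{[i]}\oplus L(2)^{[j]}$ for some $i,j$, and
\[V_1=(L(15)\oplus L(9)\oplus L(5))^{[i]}\otimes L(1)^{[j]}.\]
If $q>p$, then by Lemma \ref{ajl} the cohomology is one-dimensional and comes from a summand $L(32)^{[i]}$. The module $H^0(32)$ is an extension of $k$ by $L(32)$. On it $x$ has blocks $17,16$, whereas on $L(32)\oplus k$ it has blocks $17,15,1$. So the non-zero classes stay non-zero on $\langle x\rangle$. Thus for every $q$ our class restricts to a non-zero element of $H^1(K,V_1)$. This group is $H^1(K,L(14))$, where $L(14)$ is the summand of $L(15)\otimes L(1)=L(16)\oplus L(14)$.

The simple roots of $L'$ are $\alpha_2,\dots,\alpha_8$. After conjugating in $L'$, we may write $\psi=\psi_1\psi_2$. Here $\psi_1$ is the standard principal homomorphism into the subgroup $D_6$ with simple roots $\alpha_2,\dots,\alpha_7$, and $\psi_2$ maps onto the commuting subgroup $B_1$. So $u=u_1u_2$, where $u_1$ is regular in the standard maximal unipotent subgroup of $D_6$, and $u_2$ is a product of root elements of $L'$ whose roots have $\alpha_8$-coefficient $1$.

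The two weight spaces of $\psi_2$ on $V_1$ are spanned by the roots with $\alpha_8$-coefficient $0$ and $1$ respectively. The lowest root in the second is
\[\beta=\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6+\alpha_7+\alpha_8.\]
So the root vector $e_\beta$ is the tensor product of a lowest weight vector of $L(15)$ with a highest weight vector of $L(1)$. It has weight $-14$ and does not lie in $L(16)$. Its component in $L(16)$ therefore lies in $(u-1)L(16)$, and its component in $L(14)$ spans $L(14)/(u-1)L(14)=H^1(\langle x\rangle,L(14))$.

It follows that, after conjugating by $Q$, the element of $S$ corresponding to $x$ is $x_\beta(a)uz$, with $a\neq0$ and $z\in Z(Q)$. This element has order $17$. Since $(u-1)^{16}$ kills $V_2$, the factor $z$ does not affect its $17$th power. Hence
\[(x_\beta(a)u_1u_2)^{17}=1.\]
Let $\tau$ be the cocharacter which pairs to $-1$ with $\alpha_1$, to $1$ with $\alpha_8$, and to $0$ with the other simple roots. It centralises $x_\beta(a)$ and $u_1$, and it contracts $u_2$ to the identity. Passing to the limit gives $(x_\beta(a)u_1)^{17}=1$.

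But $\beta,\alpha_2,\dots,\alpha_7$ is a base for a subsystem of type $E_7$, in which $\beta$ is joined only to $\alpha_2$. So $x_\beta(a)u_1$ is a regular unipotent element of a subgroup $E_7$. As $E_7$ has Coxeter number $18$, this element has order $17^2$ by \cite{Tes95}. This contradiction proves the first statement of Theorem 1.

\subsection*{$p\in N(G)$ implies the existence of a non-$G$-cr subgroup with $O_p(\Gamma)=1$}

By Lemma \ref{gcr}(ii), it is enough to find an example in a simple factor $X$ of a Levi subgroup of $G$.

\underline{$p\geq5$.}

In each case of Table \ref{t1} there is such an $X$ with Coxeter number $p-1$ which is not of type $G_2$, $F_4$ or $E_8$. For classical $G$, take $A_{p-2}$, $B_{(p-1)/2}$, $C_{(p-1)/2}$ or $D_{(p+1)/2}$. For exceptional $G$, take $A_3$ or $B_2$ when $p=5$, take $B_3$ or $D_4$ when $p=7$, and take $D_6$, $E_6$, $E_7$ when $p=11,13,19$ respectively.

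Then $X$ has a maximal parabolic subgroup $QL$ with $Q=V_1$ of spread $p-3$. A principal homomorphism $SL_2\to L'$ has highest weight $p-3$ on $Q$, so $L(p-3)$ is a direct summand of $Q$. By Lemma \ref{ajl}(i), $H^1(SL_2(p),Q)\neq0$. A non-zero class gives a homomorphism $SL_2(p)\to QL$ whose image lies in no Levi subgroup of $QL$. The image is isomorphic to $SL_2(p)$ or $PSL_2(p)$.

\underline{$p=2$ or $3$.}

The module $\Sym^pL(1)$ for $SL_2$ is not completely reducible. This gives an example in $A_2$ for $p=2$, and in $A_3$ for $p=3$. Every simple group of rank at least $3$ has a Levi factor $A_2$, and a Levi factor $A_3$ or $B_2$. So only $B_2$ and $G_2$ remain.

In these groups, take a long root subgroup $SL_2$ and a commuting $SL_2$ with root $\beta$. Let $\theta:SL_2(p)\to\mathbb F_p$ be a surjective homomorphism, and put
\[\Gamma=\{\,y\,x_\beta(\theta(y)) : y\in SL_2(p)\,\}.\]
Then $\Gamma\cong SL_2(p)$, so $O_p(\Gamma)=1$. The group $\Gamma$ lies in the parabolic subgroup defined by $\beta^\vee$, and its image in the Levi subgroup is $SL_2(p)$. If $\Gamma$ were $G$-cr, it would be conjugate to this image. Consider the Weyl module of dimension $4$ or $7$, and the fixed space of $\ker\theta=O_{p'}(\Gamma)$ in it. On this space $SL_2(p)$ acts trivially, but $\Gamma$ does not. So $\Gamma$ is not $G$-cr.

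This completes the proof of Theorem 1. \qed

\subsection*{Proof of Corollary 3}

For (i), each simple factor of the adjoint group has property (C), by Lemma \ref{GC}. So if a unipotent element $u$ normalises a finite $p'$-subgroup $R$ of $G$, then $[R,u]\leq Z(G)$, whence $[R,u]=[R,u,u]=1$. Thus $G$ has property (C). By Proposition \ref{structure}, the image of $\Gamma^+$ in each simple factor has trivial $O_p$. Now apply Theorem 1 and Lemma \ref{gcr}(i),(ii).

For (ii), the filtration by heights gives $d(G,\Lie(G))\leq2h-1\leq p-3$. The kernel of $\Gamma$ on $\Lie(G)$ is central and of order prime to $p$. So we may apply Corollary \ref{h1} to the quotient of $\Gamma$ by this kernel. \qed

{\footnotesize
\begin{thebibliography}{GHTT12}

\bibitem[ABS90]{ABS90} H.~Azad, M.~Barry and G.~Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem[AJL83]{AJL83} H.~H. Andersen, J.~J{\o}rgensen and P.~Landrock, \emph{The projective indecomposable modules of $SL(2,p^n)$}, Proc. London Math. Soc. (3) \textbf{46} (1983), 38--52.

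\bibitem[Alp86]{Alp86} J.~L. Alperin, \emph{Local representation theory}, Cambridge University Press, 1986.

\bibitem[BMR05]{BMR05} M.~Bate, B.~Martin and G.~R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. \textbf{161} (2005), 177--218.

\bibitem[BMR08]{BMR08} M.~Bate, B.~Martin and G.~R\"ohrle, \emph{Complete reducibility and commuting subgroups}, J. Reine Angew. Math. \textbf{621} (2008), 213--235.

\bibitem[BNP11]{BNP11} C.~P. Bendel, D.~K. Nakano and C.~Pillen, \emph{On the vanishing ranges for the cohomology of finite groups of Lie type}, Int. Math. Res. Not. (2011), 2817--2866.

\bibitem[BT19]{BT19} T.~C. Burness and D.~M. Testerman, \emph{$A_1$-type subgroups containing regular unipotent elements}, Forum Math. Sigma \textbf{7} (2019), e12.

\bibitem[CCNPW85]{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

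\bibitem[Fei66]{Fei66} W.~Feit, \emph{Groups with a cyclic Sylow subgroup}, Nagoya Math. J. \textbf{27} (1966), 571--584.

\bibitem[GHT17]{GHT17} R.~Guralnick, F.~Herzig and P.~H. Tiep, \emph{Adequate subgroups and indecomposable modules}, J. Eur. Math. Soc. \textbf{19} (2017), 1231--1291.

\bibitem[GHTT12]{GHTT12} R.~Guralnick, F.~Herzig, R.~Taylor and J.~Thorne, \emph{Adequate subgroups}, J. Inst. Math. Jussieu \textbf{11} (2012), 907--920.

\bibitem[GLS98]{GLS98} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Gor80]{Gor80} D.~Gorenstein, \emph{Finite groups}, second ed., Chelsea, 1980.

\bibitem[Gur99]{Gur99} R.~M. Guralnick, \emph{Small representations are completely reducible}, J. Algebra \textbf{220} (1999), 531--541.

\bibitem[HH56]{HH56} P.~Hall and G.~Higman, \emph{On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. (3) \textbf{6} (1956), 1--42.

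\bibitem[Jan97]{Jan97} J.~C. Jantzen, \emph{Low-dimensional representations of reductive groups are semisimple}, in: Algebraic groups and Lie groups, Cambridge University Press, 1997, 255--266.

\bibitem[Jan03]{Jan03} J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., 2003.

\bibitem[Law95]{Law95} R.~Lawther, \emph{Jordan block sizes of unipotent elements in exceptional algebraic groups}, Comm. Algebra \textbf{23} (1995), 4125--4156.

\bibitem[Lit18]{Lit18} A.~J. Litterick, \emph{On non-generic finite subgroups of exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{253} (2018), no.~1207.

\bibitem[LS96]{LS96} M.~W. Liebeck and G.~M. Seitz, \emph{Reductive subgroups of exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{121} (1996), no.~580.

\bibitem[LS12]{LS12} M.~W. Liebeck and G.~M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.

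\bibitem[LST22]{LST22} A.~J. Litterick, D.~I. Stewart and A.~R. Thomas, \emph{Complete reducibility and subgroups of exceptional algebraic groups}, arXiv:2209.11310.

\bibitem[LT18]{LT18} A.~J. Litterick and A.~R. Thomas, \emph{Complete reducibility in good characteristic}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5279--5340.

\bibitem[LT23]{LT23} A.~J. Litterick and A.~R. Thomas, \emph{Complete reducibility in bad characteristic}, arXiv:2304.08388.

\bibitem[L\"ub01]{Lub01} F.~L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem[Sei00]{Sei00} G.~M. Seitz, \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. \textbf{141} (2000), 467--502.

\bibitem[Ser05]{Ser05} J.-P. Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, Exp.~932, Ast\'erisque \textbf{299} (2005), 195--217.

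\bibitem[Ste13]{Ste13} D.~I. Stewart, \emph{Non-$G$-completely reducible subgroups of the exceptional algebraic groups}, Int. Math. Res. Not. (2013), 5053--5078; arXiv:1201.5310.

\bibitem[ST18]{ST18} D.~I. Stewart and A.~R. Thomas, \emph{The Jacobson--Morozov theorem and complete reducibility of Lie subalgebras}, Proc. London Math. Soc. (3) \textbf{116} (2018), 68--100.

\bibitem[Sup96]{Sup96} I.~D. Suprunenko, \emph{Minimal polynomials of elements of order $p$ in irreducible representations of Chevalley groups over fields of characteristic $p$}, Siberian Adv. Math. \textbf{6} (1996), 97--150.

\bibitem[Tes95]{Tes95} D.~M. Testerman, \emph{$A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups}, J. Algebra \textbf{177} (1995), 34--76.

\end{thebibliography}}

\end{document}
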